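# Derived invariance of Waldhausen K-theory by induction on path spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Blumberg–Mandell and Cisinski that a weakly exact functor inducing an equivalence of homotopy categories induces an equivalence of K-theory spectra. The proof uses Quillen's Theorem B and an induction on connectivity. When weak equivalences are not closed under retracts, the published statement can fail on $K_0$; we give a counterexample and prove the sharp statement. The method also gives the Blumberg–Mandell decomposition of $wS_n\mathcal C$.

## 1. Introduction

In this paper a *Waldhausen category* is small, its weak equivalences satisfy two out of three, and every map factors as a cofibration followed by a weak equivalence. Factorizations need not be functorial. We write $X\simeq Y$ if a zigzag of weak equivalences joins $X$ to $Y$.

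A square is *homotopy cocartesian* if such a zigzag joins it to a pushout along a cofibration. A functor $F$ is *weakly exact* if it preserves weak equivalences and homotopy cocartesian squares, and $*\to F*$ is a weak equivalence. (The further condition on weak cofibrations in [BM] is vacuous here, since every map is one.)

Let $F:\mathcal C\to\mathcal D$ be a weakly exact functor inducing an equivalence $\operatorname{Ho}\mathcal C\to\operatorname{Ho}\mathcal D$. The main theorem of Blumberg and Mandell [BM, Theorem 1.3] asserts that $K(F)$ is an equivalence under any one of these hypotheses:

- **(i)** The weak equivalences of $\mathcal C$ and $\mathcal D$ are closed under retracts.
- **(ii)** $F$ reflects weak equivalences.
- **(iii)** For all $A,B$, the sets $\operatorname{Ho}(w\mathcal C)(A,B)$ and $\operatorname{Ho}(w\mathcal D)(FA,FB)$ have the same image in $\operatorname{Ho}\mathcal D(FA,FB)$.

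Cases (ii) and (iii) are false as printed.

**Example.** Let $\mathcal D$ be the category of bounded complexes of finite-dimensional vector spaces, with the injections as cofibrations. As in [TT, 1.10.1], call a map a weak equivalence if its source and target have the same Euler characteristic. Gluing and two out of three hold, and mapping cylinders give factorizations.

Both $X\to0\to X$ and $0\to X\to0$ are weak equivalences. So every $0\to X$ becomes invertible, and $\operatorname{Ho}\mathcal D$ has exactly one morphism between any two objects. The exact inclusion $\{0\}\to\mathcal D$ therefore induces an equivalence of homotopy categories and satisfies (ii) and (iii). But the Euler characteristic maps $K_0\mathcal D$ onto $\mathbb Z$.

The gap is in the last step of [BM, §3], which needs surjectivity on weak equivalence classes of suspensions. Surjectivity on isomorphism classes in the homotopy category is not enough. We prove case (i) as stated and determine exactly what holds in the other two.

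**Theorem 1.** *Let $F:\mathcal C\to\mathcal D$ be a weakly exact functor that induces an equivalence of homotopy categories and satisfies (i), (ii) or (iii).*

*(a) If (i) holds, or more generally if every object of $\mathcal D$ is weakly equivalent to some $FA$, then $K(F)$ is an equivalence of spectra.*

*(b) In all cases $K_n(F)$ is bijective for $n\ge1$ and injective for $n=0$. The map $K(F)$ is an equivalence if and only if the suspension of every object of $\mathcal D$ is weakly equivalent to some $FA$.*

### Earlier proofs

The theorem descends from Waldhausen's approximation theorem [W, 1.6.7], its non-functorial version by Schlichting [S], and the theorem of Thomason–Trobaugh for complexes [TT, 1.9.8]. I know three routes to the general result.

1. Blumberg and Mandell use hammock localization, homotopy calculi of fractions, a decomposition of $wS_n\mathcal C$, additivity and a suspension telescope. Two appendices handle non-functorial factorization.
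2. Cisinski [C1] treats exact functors by characterizing derived equivalences through an approximation property and generalizing Waldhausen's theorem. This is the most elementary earlier route. It rests on Brown's calculus of fractions and on cofibrant diagrams over finite posets, which are used to prove that comma categories are contractible.
3. There are versions for ∞-categories [Ba; F; C2, §7.6]. Applying them requires knowing that the localization of $\mathcal C$ has finite colimits and the same K-theory as $\mathcal C$.

### What is new

Let $U(A)$ be the category of objects under $A$ and weak equivalences between them. Our proof consists of two observations.

- Every path space in $U(A)$ is a union of components of another $U(D)$. So if all the maps $U(A)\to U(FA)$ are $m$-connected, they are all $(m+1)$-connected.
- The functor $\pi_0U$ descends to $\operatorname{Ho}\mathcal C$. Fullness of $\operatorname{Ho}F$ then starts the induction.

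Sections 3–5 prove Theorem 1(a). They use no higher localization, homotopy relation, calculus of fractions, subdivision or suspension. Weak exactness enters directly through its definition, and non-functorial factorization costs nothing. Section 6 proves the comparison that defines $K(F)$ when $F$ is not exact.

The last two sections are independent supplements. Section 7 proves Theorem 1(b), and Section 8 reproves the decomposition theorems [BM, Theorems 1.1 and 1.2]. Only definitions are taken from [BM] without proof.

Several devices have precedents. Lemma 3.1 is Brown's factorization argument [Br]. Theorem B is applied to pushouts in [We] and [BM, Lemma 6.5]. Shifting homotopy groups by forming $B\cup_AB$ appears in [M] and [BM, §8]. Conditions (A1) and (A2) below are variants of Cisinski's, and the retract in Lemma 5.1(c) comes from [BM, Theorem 6.4].

## 2. Standard facts

We identify a category with its nerve when using topological terms. Adjoint functors are homotopy equivalences, and so are realizations of levelwise equivalences of bisimplicial sets.

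**Quillen's Theorem B** [Q, §1]. *Let $\phi:\mathcal A\to\mathcal B$ be a functor such that every $x\to x'$ induces a homotopy equivalence $x'{\downarrow}\phi\to x{\downarrow}\phi$. Then $x{\downarrow}\phi$ is the homotopy pullback of $\mathcal A\to\mathcal B\leftarrow x{\downarrow}\mathcal B$. In particular, the fibres of a Grothendieck fibration are its homotopy fibres if all base-change functors are homotopy equivalences.*

By [W, §§1.3, 1.5], $K(\mathcal C)$ is connective and is an Ω-spectrum from its first space $|wS_\bullet\mathcal C|$ on. The category $S_n\mathcal C$ is equivalent to the category of chains $*=A_0\rightarrowtail\dots\rightarrowtail A_n$. A map $A\to B$ of chains is a cofibration when each $B_{j-1}\cup_{A_{j-1}}A_j\to B_j$ is one. The functors $A\mapsto A_{ij}=A_j/A_i$ are exact.

For a finite poset $P$, give $\mathcal C^P$ the objectwise cofibrations and weak equivalences.

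**Lemma 2.1.** *Every map $A\to X$ in $\mathcal C^P$ factors as $A\rightarrowtail B\xrightarrow{\sim}X$, with $B_p\to B_q$ a cofibration whenever $A_p\to A_q$ is one. The category $S_n\mathcal C$ also has factorizations.*

*Proof.* Run through $P$ in a linear order extending the given order. At $p$, factor $A_p\rightarrowtail V\xrightarrow{\sim}X_p$ and replace $A_q$ by $V\cup_{A_p}A_q$ for all $q\ge p$. This leaves earlier entries unchanged, and structure maps that were cofibrations remain so. For a chain, step $j$ factors $B_{j-1}\cup_{A_{j-1}}A_j\to X_j$, which proves the second claim. ∎

## 3. The categories $U(A)$

The objects of $U(A)$ are all maps $A\to X$, and its morphisms are the weak equivalences under $A$. Precomposition makes $U$ a contravariant functor, and $U(*)=w\mathcal C$. By factorization, every component of $U(A)$ contains a cofibration.

By two out of three, the weak equivalences $A\to X$ form a component $U^\circ(A)$. It has an initial object, so it is contractible.

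**Lemma 3.1.** *A weak equivalence $f:A\to B$ induces a homotopy equivalence $f^*:U(B)\to U(A)$.*

*Proof.* Suppose first that $f$ is also a cofibration. By gluing, $X\mapsto B\cup_AX$ preserves weak equivalences and $X\to B\cup_AX$ is a weak equivalence. By two out of three, this functor is left adjoint to $f^*$.

In general, factor $(f,\mathrm{id})$ as $A\vee B\rightarrowtail M\xrightarrow{p}B$ with $p$ a weak equivalence. The maps $i:A\to M$ and $j:B\to M$ fall under the first case. Since $pj=\mathrm{id}$ and $pi=f$, both $p^*$ and $f^*$ are homotopy equivalences. ∎

Let $Q$ be a commutative square as on the left below. Let $U(Q)\subset U(D)$ consist of the maps $D\to X$ for which both $B\to X$ and $C\to X$ are weak equivalences. This is a union of components of $U(D)$. Restriction gives the square on the right.

$$
\begin{array}{ccc}
A&\xrightarrow{\ b\ }&B\\
{\scriptstyle c}\downarrow&&\downarrow\\
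C&\longrightarrow&D
\end{array}
\qquad\qquad
\begin{array}{ccc}
U(Q)&\longrightarrow&U^\circ(B)\\
\downarrow&&\downarrow\\
U^\circ(C)&\longrightarrow&U(A)
\end{array}
$$

**Lemma 3.2.** *If $Q$ is homotopy cocartesian, the right square is homotopy cartesian. Thus $U(Q)$ models the space of paths from $b$ to $c$ in $U(A)$.*

*Proof.* By Lemma 3.1 and two out of three, a weak equivalence of squares $Q\to Q'$ induces homotopy equivalences at all four corners of the right square. So we may assume that $Q$ is a pushout and, by symmetry, that $b$ is a cofibration.

Consider $\phi:U^\circ(B)\to U(A)$. For $x:A\to X$, the objects of $x{\downarrow}\phi$ are the cospans $B\xrightarrow{\sim}Y\xleftarrow{\sim}X$ under $A$. Hence $x{\downarrow}\phi=U(Q_x)$, where $Q_x$ is the pushout square of $b$ and $x$.

By gluing, a morphism $x\to x'$ gives a weak equivalence $Q_x\to Q_{x'}$, and hence a homotopy equivalence $U(Q_{x'})\to U(Q_x)$. Apply Theorem B at $x=c$, noting that $c{\downarrow}U(A)=U^\circ(C)$. ∎

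## 4. The induction

Let $F:\mathcal C\to\mathcal D$ be any weakly exact functor. Let $\mathcal D_F$ be the full subcategory of objects weakly equivalent to some $FB$. Let $U_F(FA)$ be the union of the components of $U(FA)$ whose targets lie in $\mathcal D_F$. Consider two conditions:

- **(A1)** $F$ reflects weak equivalences.
- **(A2)** $\pi_0U(A)\to\pi_0U_F(FA)$ is surjective for every $A$.

**Proposition 4.1.** *Under (A1) and (A2), the maps $U(A)\to U_F(FA)$ and $w\mathcal C\to w\mathcal D_F$ are homotopy equivalences.*

*Proof.* We show by induction on $m$ that $U(A)\to U_F(FA)$ is $m$-connected for all $A$. The case $m=0$ is (A2).

A map that is surjective on $\pi_0$ is $(m+1)$-connected if it induces an $m$-connected map on the space of paths between any two points. So take $b:A\to B$ and $c:A\to C$. Moving $b$ within its component, assume it is a cofibration. Let $Q$ be the pushout square, with fourth corner $D$.

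Both $Q$ and $FQ$ are homotopy cocartesian. By Lemma 3.2, the map on path spaces is therefore
$$U(Q)\longrightarrow U(FQ).$$
By (A1), this is the part of $U(D)\to U_F(FD)$ lying over the union of components $U(FQ)$. It is $m$-connected by the inductive hypothesis for $D$. This completes the induction.

Finally, $w\mathcal C\to w\mathcal D_F$ is the composite $U(*)\to U_F(F*)\to w\mathcal D_F$. The second map is a homotopy equivalence by Lemma 3.1 applied to $*\to F*$. ∎

We recall the definition of $K(F)$. Let $S'_n\mathcal C\subset\mathcal C^{\operatorname{Ar}[n]}$ be the full subcategory of diagrams $X$ such that $X_{ii}\simeq *$ and the squares $(X_{ij},X_{ik},X_{jj},X_{jk})$ are homotopy cocartesian for $i\le j\le k$. Then $K(F)$ is defined by
$$wS_\bullet\mathcal C\xrightarrow{\ F\ }wS'_\bullet\mathcal D\xleftarrow{\ \iota\ }wS_\bullet\mathcal D$$
and its iterates. In Section 6 we deduce from Proposition 4.1 that the inclusions $\iota$ are levelwise homotopy equivalences. For exact $F$ one can replace $S'$ by $S$ and skip that section.

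**Proposition 4.2.** *If (A1) and (A2) hold and $\mathcal D_F=\mathcal D$, then $K(F)$ is an equivalence.*

*Proof.* Forgetting the last object of a chain gives a Grothendieck fibration $w\mathcal C^{[n]}\to w\mathcal C^{[n-1]}$. Its fibre over $A_0\to\dots\to A_{n-1}$ is $U(A_{n-1})$, and base change is precomposition. By Lemma 3.1 and Theorem B, these fibres are the homotopy fibres. The same holds for $\mathcal D$. By Proposition 4.1 and induction on $n$, each $w\mathcal C^{[n]}\to w\mathcal D^{[n]}$ is a homotopy equivalence.

For $n\ge1$, let $\rho:S_n\mathcal C\to\mathcal C^{[n-1]}$ send $A$ to $A_{01}\to\dots\to A_{0n}$. It is exact, and it satisfies (A1) by gluing. By Lemma 2.1, every map $\rho A\to X$ factors as $\rho(A\to B)$ followed by a weak equivalence. This gives (A2). Taking $A=*$ shows that every $X$ is weakly equivalent to some $\rho B$. So $w\rho$ is a homotopy equivalence by Proposition 4.1.

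Now consider the commutative diagram
$$
\begin{array}{ccccc}
wS_n\mathcal C&\xrightarrow{\ F\ }&wS'_n\mathcal D&\xleftarrow{\ \iota\ }&wS_n\mathcal D\\
\downarrow&&\downarrow&&\downarrow\\
w\mathcal C^{[n-1]}&\longrightarrow&w\mathcal D^{[n-1]}&=&w\mathcal D^{[n-1]}.
\end{array}
$$
The outer vertical maps, the bottom maps and $\iota$ are homotopy equivalences. Hence so is the top left map. For $n=0$ the categories in the top row are contractible. Realizing in $n$, we see that $K(F)$ is an equivalence on first spaces, and hence an equivalence of spectra. ∎

## 5. Proof of Theorem 1(a)

Call a morphism of $\operatorname{Ho}\mathcal C$ *simple* if it is a composite of weak equivalences and their inverses. These morphisms form the image of $\operatorname{Ho}(w\mathcal C)$.

**Lemma 5.1.**

*(a) Every morphism of $\operatorname{Ho}\mathcal C$ has the form $\sigma f$, with $f$ a map of $\mathcal C$ and $\sigma$ simple.*

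*(b) Two maps $f,g$ lie in the same component of $U(A)$ if and only if $g=\sigma f$ in $\operatorname{Ho}\mathcal C$ for some simple $\sigma$. In particular, a map of $\mathcal C$ that becomes simple is a weak equivalence.*

*(c) If weak equivalences are closed under retracts, every isomorphism of $\operatorname{Ho}\mathcal C$ is simple.*

*Proof.* By Lemma 3.1, $\pi_0U$ descends to a contravariant functor on $\operatorname{Ho}\mathcal C$.

We begin with (b). A zigzag from $f$ to $g$ in $U(A)$ supplies $\sigma$. Conversely, $\sigma^*[\mathrm{id}]=[\mathrm{id}]$ holds for weak equivalences, and hence for all simple $\sigma$. So $g=\sigma f$ implies
$$[g]=g^*[\mathrm{id}]=f^*\sigma^*[\mathrm{id}]=[f].$$
Taking $f=\mathrm{id}$ gives the last assertion of (b).

For (a), it suffices to put $fs^{-1}$ in the required form when $s$ is a weak equivalence. By Lemma 3.1, $f$ lies in the component of some $f's$. Then $fs^{-1}=\sigma f'$ by (b).

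For (c), part (a) and factorization reduce us to a cofibration $f:A\to B$ that is invertible in $\operatorname{Ho}\mathcal C$. As $f^*$ is bijective on $\pi_0U$, there is a cofibration $g:B\to X$ with $gf$ a weak equivalence. Then $g$ is invertible too, so there is $h:X\to Y$ with $hg$ a weak equivalence.

Let $r=(\mathrm{id},g):X\cup_AB\to X$. The map $B\to X\cup_AB$ is a weak equivalence by gluing, and its composite with $hr$ is $hg$. So $hr$ is a weak equivalence. Since $r$ has a section, $h$ is a retract of $hr$. Hence $h$, then $g$, then $f$ are weak equivalences. ∎

*Proof of Theorem 1(a).* We check the hypotheses of Proposition 4.2.

**(A1).** This is (ii). In the other cases, suppose $Ff$ is a weak equivalence. Under (i), $f$ is invertible in $\operatorname{Ho}\mathcal C$, and so is simple by Lemma 5.1(c). Under (iii), $f$ is simple because $\operatorname{Ho}F$ is faithful. Either way, $f$ is a weak equivalence by Lemma 5.1(b).

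**(A2).** Let $y:FA\to Y$ with $Y\in\mathcal D_F$, and choose a simple $\sigma:Y\to FB$. By fullness and Lemma 5.1(a), we have $\sigma y=F\tau\circ Ff$ for a map $f$ of $\mathcal C$ and a simple $\tau$. By Lemma 5.1(b), $y$ lies in the component of $Ff$.

Finally, under (i), essential surjectivity and Lemma 5.1(c) give $\mathcal D_F=\mathcal D$. Otherwise this equality is the hypothesis of (a). ∎

## 6. Comparing $S$ and $S'$

A *homotopy pushout* of a span $B\leftarrow A\to C$ is an object $B'\cup_AC$, where $A\rightarrowtail B'\xrightarrow{\sim}B$ factors the left leg.

**Lemma 6.1.** *Weakly equivalent spans have weakly equivalent homotopy pushouts. A square is homotopy cocartesian if and only if $B'\cup_AC\to D$ is a weak equivalence for one, equivalently every, choice of $B'$.*

*Proof.* Take a weak equivalence from a span indexed by 1 to a span indexed by 2, and any choices $B'_1,B'_2$. Factor $B'_1\cup_{A_1}B'_2\rightarrowtail B''\xrightarrow{\sim}B_2$. Gluing gives
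$$B'_1\cup_{A_1}C_1\xrightarrow{\sim}B''\cup_{A_2}C_2\xleftarrow{\sim}B'_2\cup_{A_2}C_2.$$
This proves the first claim. It also shows that the criterion is independent of $B'$ and invariant under weak equivalences of squares.

The criterion holds for a pushout along a cofibration: take $B'=B$ if $A\to B$ is a cofibration, and use gluing if $A\to C$ is one. Conversely, a square satisfying the criterion receives a weak equivalence from such a pushout. ∎

Consequently, homotopy cocartesian squares in $\mathcal C^P$ and in $S_{\mathbf n}\mathcal C=S_{n_1}\cdots S_{n_q}\mathcal C$ are detected objectwise. Let $S'_{\mathbf n}\mathcal C$ consist of the diagrams on $\prod_i\operatorname{Ar}[n_i]$ that satisfy the $S'$ conditions in each variable.

**Proposition 6.2.** *The inclusion $wS_{\mathbf n}\mathcal C\to wS'_{\mathbf n}\mathcal C$ is a homotopy equivalence.*

*Proof.* First let $q=1$. The inclusion $\iota:S_n\mathcal C\to\mathcal C^{\operatorname{Ar}[n]}$ is exact and satisfies (A1). Its image lies in $S'_n\mathcal C$, which is closed under weak equivalences.

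Take $A\to X$ with $A\in S_n\mathcal C$ and $X\in S'_n\mathcal C$. By Lemma 2.1, factor it as $A\to B\xrightarrow{\sim}X$ with all $B_{ij}\to B_{ik}$ cofibrations. Consider the maps of diagrams
$$B_{ij}\longrightarrow B_{ij}/B_{ii}\longleftarrow B_{0j}/B_{0i}.$$
The first is a weak equivalence by gluing. By Lemma 6.1, $B_{0j}\cup_{B_{0i}}B_{ii}\to B_{ij}$ is a weak equivalence. Dividing by $B_{ii}$ shows that the second map is one too.

The corresponding maps for $A$ are isomorphisms, so this zigzag lies under $A$. It ends in $S_n\mathcal C$. This proves (A2), and taking $A=*$ shows that $(\mathcal C^{\operatorname{Ar}[n]})_\iota=S'_n\mathcal C$. Apply Proposition 4.1.

For $\mathbf n=(n,\mathbf m)$, factor the inclusion as
$$wS_nS_{\mathbf m}\mathcal C\to wS'_nS_{\mathbf m}\mathcal C\to wS'_{\mathbf n}\mathcal C.$$
The first map is the case just proved. The second is the part of $wS_{\mathbf m}(\mathcal C^{\operatorname{Ar}[n]})\to wS'_{\mathbf m}(\mathcal C^{\operatorname{Ar}[n]})$ lying over a union of components. It is a homotopy equivalence by induction on $q$. ∎

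## 7. Proof of Theorem 1(b)

Part (b) follows from the preceding sections by a cofinality argument in the manner of Thomason [TT, 1.10.1] and Vogell [V]. We use two classical theorems.

- **Additivity** [W, 1.3.2, 1.4.2]. A cofibre sequence $s\rightarrowtail t\to q$ of exact functors gives $K(t)\simeq K(s)+K(q)$.
- **Fibration** ([W, 1.6.4], in the form [R, Theorem 2.7]). Suppose that classes $w\subset v$ each make $\mathcal D$ a Waldhausen category in our sense, with the same cofibrations. Let $\mathcal D^v$ consist of the objects $X$ with $*\to X$ in $v$. Then $K(\mathcal D^v,w)\to K(\mathcal D,w)\to K(\mathcal D,v)$ is a homotopy fibre sequence.

For $f:X\to Y$, choose $X\rightarrowtail CX\xrightarrow{\sim}*$ and put $\operatorname{Cone}(f)=CX\cup_XY$ and $\Sigma X=CX/X$. Cones commute with wedges. The cone of a cofibration is weakly equivalent to its quotient, and the cone of the zero map is $\Sigma X\vee Y$.

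Section 5 established (A1) and (A2) in all three cases. Put $\mathcal E=\mathcal D_F$.

**Step 1: $\mathcal E$ is closed under homotopy pushouts, and $K(\mathcal C)\simeq K(\mathcal E)$.** The weak equivalence class of a span with apex $Y$ depends only on the components of its legs in $U(Y)$. By Lemma 3.1, a span in $\mathcal E$ is therefore weakly equivalent to one with apex $FA$. By (A2), it is weakly equivalent to the image of a span in $\mathcal C$ with one leg a cofibration. Its homotopy pushout lies in $\mathcal E$ by weak exactness and Lemma 6.1.

Thus $\mathcal E$ is a Waldhausen category, and Proposition 4.2 applies to $\mathcal C\to\mathcal E$.

**Step 2: every $\Sigma Y$ is a wedge summand of an object of $\mathcal E$.** Use essential surjectivity and Lemma 5.1(a). After replacing $Y$ by a weakly equivalent object, we get a cofibration $g:X\to Y$, with $X\in\mathcal E$, that is invertible in $\operatorname{Ho}\mathcal D$.

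The projection $j:Y\to Y/X$ satisfies $jg=0$, so $j=0$ in $\operatorname{Ho}\mathcal D$. By Lemmas 5.1(b) and 6.1,
$$\Sigma Y\vee Y/X=\operatorname{Cone}(0)\simeq\operatorname{Cone}(j)=CY/X\simeq\Sigma X\in\mathcal E.$$

**Step 3: an Euler characteristic.** Identify objects $X$ and $Y$ of $\mathcal D$ if $X\vee E\simeq Y\vee E'$ for some $E,E'\in\mathcal E$. The classes $\langle X\rangle$ form a commutative monoid under $\vee$. Since $X=(X\vee E)/E$, we have $\langle X\rangle=0$ exactly when $X\in\mathcal E$. By Step 2, every $\langle\Sigma X\rangle$ is invertible.

Let $i:X\rightarrowtail Y$, and suppose $\langle X\rangle$ and $\langle Y\rangle$ have inverses $\langle X'\rangle$ and $\langle Y'\rangle$. The cone of $i\vee0:X\vee X'\to Y\vee Y'$ lies in $\mathcal E$, so
$$\langle Y/X\rangle+\langle\Sigma X'\rangle+\langle Y'\rangle=0.$$
The case $i=\mathrm{id}_X$ gives $\langle\Sigma X'\rangle=\langle X\rangle$. Hence $\langle Y\rangle=\langle X\rangle+\langle Y/X\rangle$.

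Suspending a cofibre sequence in $S_2\mathcal D$ gives a cofibre sequence of suspensions. So $\chi(X)=\langle\Sigma X\rangle$ defines a homomorphism from $K_0\mathcal D$ onto a group $\Gamma$. The objects with $\chi=0$ form the Waldhausen category
$$\mathcal E'=\{X:\Sigma X\in\mathcal E\}\supset\mathcal E.$$

**Step 4: $K(\mathcal E)\simeq K(\mathcal E')$.** For a Waldhausen category $\mathcal A$, let $c\mathcal A\subset S_2\mathcal A$ consist of the sequences $X\rightarrowtail Y\to Y/X$ with $Y\simeq *$, as in [BM, Appendix B]. It is closed under weak equivalences and pushouts along cofibrations, so it is a Waldhausen category.

The subobject functor $s:c\mathcal A\to\mathcal A$ is exact, reflects weak equivalences and is surjective on objects. Any map $X\to X'$ lifts to $c\mathcal A$, by factoring $X'\cup_XY\to *$. So $K(s)$ is an equivalence by Proposition 4.2. By additivity, the quotient functor $q$ induces $-K(s)$, which is also an equivalence.

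In the sequence
$$K(c\mathcal E)\to K(c\mathcal E')\xrightarrow{\ q\ }K(\mathcal E)\to K(\mathcal E'),$$
both composites of consecutive maps are therefore equivalences. Hence all three maps are.

**Step 5: comparing $\mathcal E'$ with $\mathcal D$.** Let $v$ consist of the maps $X\to Y$ with $\chi X=\chi Y$. The fibration theorem applies, with $\mathcal D^v=\mathcal E'$.

The category $vS_n\mathcal D$ is a disjoint union of full subcategories $\mathcal V_\gamma$ of $S_n\mathcal D$, indexed by $\gamma=(\chi A_{i-1,i})_i\in\Gamma^n$. Each is nonempty, because $[\Sigma X]=-[X]$ makes every element of $K_0\mathcal D$ the class of an object. Fix $B\in\mathcal V_\gamma$ and $B'\in\mathcal V_{-\gamma}$. The natural maps $A\to A\vee B'\vee B\leftarrow B$ contract $\mathcal V_\gamma$. Hence $|vS_\bullet\mathcal D|\simeq B\Gamma$.

With Steps 1 and 4, this shows that $K_n(F)$ is bijective for $n\ge1$ and that
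$$0\to K_0\mathcal C\to K_0\mathcal D\to\Gamma\to0$$
is exact. Finally, $\Gamma=0$ exactly when every suspension lies in $\mathcal E$. ∎

## 8. The decomposition theorems

Let $L$ be the hammock localization of $\mathcal C$, and put $W=w\mathcal C$. Let $L_w\subset L$ consist of the components that are simple morphisms of $\pi_0L=\operatorname{Ho}\mathcal C$. Put $\operatorname{hAut}X=L_w(X,X)$.

**Theorem 2** ([BM, Theorems 1.1 and 1.2]). *For $n\ge1$,*
$$wS_n\mathcal C\simeq\operatorname*{hocoend}_{(X_1,\dots,X_n)\in W^n}L(X_{n-1},X_n)\times\dots\times L(X_1,X_2).$$
*The projection to $W^n$ has the displayed products as homotopy fibres, and $W\simeq\coprod_{[X]}B\operatorname{hAut}X$, indexed by weak equivalence classes.*

Write $\otimes$ for the two-sided bar construction. The coend is $*\otimes_WL\otimes_W\dots\otimes_WL\otimes_W*$, with $n-1$ factors $L$. We use two general facts.

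- The universal property of localization, valid for any category with weak equivalences [DK; TV, §2.3]. If a simplicial presheaf $G$ on $\mathcal C$ inverts weak equivalences, the unit $G\otimes_{\mathcal C}\mathcal C(A,-)\to G\otimes_{\mathcal C}L(A,-)$ is an equivalence.
- Thomason's theorem [T]. The nerve of a Grothendieck construction is naturally equivalent to the homotopy colimit of the nerves of its fibres.

The first fact is used similarly to compute mapping spaces in [ACK].

*Proof.* Let $G_k(A)$ be the category of chains $A\to X_1\to\dots\to X_k$ and weak equivalences fixing $A$, with $G_0=*$. For $k\ge1$ this is $U$ of the constant diagram $A$ in $\mathcal C^{[k-1]}$. So $G_k$ inverts weak equivalences by Lemma 3.1.

The category $G_{k+1}(A)$ is the Grothendieck construction of $(A\to X)\mapsto G_k(X)$ over $U(A)$. Thus $G_{k+1}\simeq G_k\otimes_W\mathcal C$ as presheaves. Applying the universal property to this presheaf gives
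$$G_{k+1}\simeq G_k\otimes_W\mathcal C\xrightarrow{\ \sim\ }G_k\otimes_WL.\tag{1}$$
By induction, the coend is equivalent to $G_{n-1}\otimes_W*\simeq G_n(*)=w\mathcal C^{[n-1]}$. The proof of Proposition 4.2 identifies this with $wS_n\mathcal C$.

Weak equivalences act on the mapping spaces of $L$ by homotopy equivalences. The simplicial form of Theorem B [W, 1.4.B] therefore identifies the fibres over $W^n$ with the homotopy fibres.

Finally, by Lemma 5.1(b), the case $k=0$ of (1) restricts to an equivalence $U^\circ(A)\to *\otimes_WL_w(A,-)$. So the latter space is contractible, and
$$W\simeq *\otimes_WL_w\otimes_{L_w}*\simeq *\otimes_{L_w}*=BL_w.$$
Since $\pi_0L_w$ is a groupoid, $BL_w\simeq\coprod_{[X]}B\operatorname{hAut}X$. ∎
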